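\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Th}{Th}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{GL_{1}}
\newcommand{\BP}[1]{BP\langle #1\rangle}

\begin{document}

\title[Sections of orientations]{Sections of orientations, Thom spectra, and Steenrod's problem for generalized homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how far a spectrum is from being a retract of a Thom spectrum. At an odd prime we show that $ko$, $ku$, $tmf$ and $\BP{n}$, $n\geq 1$, are not retracts of the Thom spectrum of any spherical fibration. The multiplicity needed to lift the $d$-skeleton through an orientation grows exponentially with $d$. A single suspension changes the answer. For every connected $p$-local spectrum $E$ we construct a Thom spectrum over $E$ to which the $d$-skeleton lifts with multiplicity at most $d$. At the prime $2$, it follows that in any connective homology theory a class of degree $n\geq 1$, multiplied by $2^{\lfloor\log_{2}n\rfloor}$, is carried by a closed smooth $(n+1)$-manifold. Finally, we reduce the conjectured $2$-primary splitting of $MString\to tmf$ to a statement about $tmf$-modules. We do not prove that conjecture.
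\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anderson, Brown, and Peterson \cite{ABP} showed that the orientation $MSpin\to ko$ has a section at the prime $2$. The obstruction theory of Ando, Blumberg, Gepner, Hopkins, and Rezk \cite{ABGHR} underlies the construction of the next orientation of this kind, $MString\to tmf$ \cite{AHR}. It is an old conjecture that this too has a section at $2$; see \cite{Dev}.

This paper falls short of settling that conjecture. We study instead the general problem of which it is a case, in which the structure group is allowed to be arbitrary. Throughout, a \emph{Thom spectrum} is the Thom spectrum of a map $X\to B\GL R$, where $R$ is the sphere, the $p$-local sphere, or the $p$-complete sphere. No multiplicative structure is assumed.

\subsection{The case of ordinary homology}

Steenrod asked whether every homology class is the image of the fundamental class of a manifold. Thom \cite{Thom} showed that this is so modulo $2$, and that it fails for integral homology at odd primes. One must then pass to a multiple of the class; see \cite{Roz} for bounds on the multiplicity.

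From the point of view of homotopy theory this failure is caused by the choice of structure group. By theorems of Mahowald and Hopkins, $H\F_{p}$ and $H\Z_{p}$ are themselves Thom spectra \cite{Mah,ACB}. One might hope that a larger structure group would repair $ko$ or $tmf$ in the same way. For example, the odd-primary Milnor operations $Q_{i}$, $i\geq 2$, vanish on the Thom class of $MSO$, and so prevent $ko$ from splitting off. They do not vanish on the Thom class of $MSPL$ \cite{Tsu}.

\subsection{Orientations at odd primes}

Our first result says that no structure group will do. Let $K$ be $p$-complete complex $K$-theory. Let $v_{i}\in\pi_{2p^{i}-2}MU_{(p)}$ be the usual generators, and put $I_{n}=(p,v_{1},\dots,v_{n-1})$. For a connective homotopy ring spectrum $T$, consider the condition
\begin{equation}\label{eq:cond}
v_{n}\cdot 1\in I_{n}\cdot MU_{*}(T)_{(p)}.
\end{equation}
It holds for some $n$ if $T$ is $ko$, $ku$, $tmf$, or a truncated Brown--Peterson spectrum (Lemma \ref{lem:examples}). We write $T^{(d)}$ for a $d$-skeleton of $T$.

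\begin{Theorem}\label{thm:odd}
Let $p$ be odd, and suppose that $T$ satisfies \eqref{eq:cond}. Let $M$ be a Thom spectrum with an orientation $U\colon M\to K$. For $d\geq 1$ and any map $g\colon T^{(d)}\to M$, the element $Ug(1)\in\pi_{0}K=\Z_{p}$ is divisible by
\[
p^{\lfloor (d-1)/(2p^{n}-2)\rfloor}.
\]
\end{Theorem}

\begin{Corollary}\label{cor:retract}
Let $p$ be odd. None of $ko$, $ku$, $tmf$, and $\BP{n}$ with $n\geq 1$ is a retract of a Thom spectrum. The same holds for their $p$-localizations and $p$-completions.
\end{Corollary}

Thus for these theories a splitting of Anderson--Brown--Peterson type can occur only at the prime $2$. Here is a geometric consequence of the bound.

\begin{Corollary}\label{cor:witt}
For each $d\geq 1$ there is a closed oriented Witt space $W$ of dimension $2d+1$ with the following property. If $N$ is a closed oriented topological manifold and $f\colon N\to W$ satisfies $f_{*}[N]=m[W]$, then $m$ is divisible by
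\[
\prod_{p\ \mathrm{odd}}p^{\lfloor (d-1)/(2p^{2}-2)\rfloor}.
\]
\end{Corollary}

\subsection{Twisted classes of positive degree}

An orientation is a twisted cohomology class of degree zero. If we allow twisted classes of degree one, then the exponential lower bound gives way to a linear upper bound, valid for every connective theory and every prime.

A spectrum is \emph{$k$-connective} if its homotopy vanishes below degree $k$. A map has \emph{Adams filtration at least $s$} if it is a composite of $s$ maps that are zero in mod $p$ homology.

\begin{Theorem}\label{thm:shift}
Let $p$ be any prime, and let $E$ be a $k$-connective $p$-local spectrum, $k\geq 1$. There are a Thom spectrum $M(E)$ and a map $\epsilon\colon M(E)\to E$, natural in $E$, with the following property. If $A$ is a CW spectrum of dimension at most $kp^{s+1}$, then every map $A\to E$ of Adams filtration at least $s$ lifts through $\epsilon$.

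When $p=2$, $M(E)$ is the $2$-localized Thom spectrum of a virtual real vector bundle.
\end{Theorem}

In particular, $p^{s}$ times any map $A\to E$ lifts. At the prime $2$ this is a statement about smooth manifolds.

\begin{Corollary}\label{cor:manifold}
Let $E$ be a connective $2$-local spectrum, let $X$ be a finite complex, and let $\alpha\in E_{n}(X)$, $n\geq 1$. There are a closed smooth $(n+1)$-manifold $N$, a map $f\colon N\to X$, and a class $\beta\in E_{n}(N)$ such that
\[
f_{*}\beta=2^{\lfloor\log_{2}n\rfloor}\alpha.
\]
If $\dim X\leq n$, then one can choose $f$ so that $2^{\lfloor\log_{2}n\rfloor}$ times the identity of $\Sigma^{\infty}_{+}X$ factors $2$-locally through $\Sigma^{\infty}_{+}f$.
\end{Corollary}

We do not know whether the factor $2^{\lfloor\log_{2}n\rfloor}$ can be removed.

\subsection{Sections of $A_{\infty}$ orientations}

Our last result says that the existence of a section can be tested after one extension of scalars.

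\begin{Theorem}\label{thm:linear}
Let $f\colon R\to T$ be a map of connective $A_{\infty}$ ring spectra which is an isomorphism on $\pi_{0}$. The following are equivalent.
\begin{enumerate}
\item The map $f$ has a section in the homotopy category of spectra.
\item For every left $T$-module $N$, the map $f^{*}\colon[T,N]\to[R,N]$ is injective.
\item The map $1\wedge f\colon T\wedge R\to T\wedge T$ has a section as a map of left $T$-modules.
\end{enumerate}
\end{Theorem}

Combining this with the Thom isomorphism gives the following.

\begin{Corollary}
At the prime $2$, the string orientation has a section if and only if the induced map of $tmf$-modules
\[
tmf\wedge BString_{+}\to tmf\wedge tmf
\]
has one. Equivalently, no nonzero map from $tmf$ to a $tmf$-module annihilates the Thom class of the universal string bundle.
\end{Corollary}

\subsection{Historical remarks and related work}

Rudyak \cite{Rud} proved that $ko$ and $ku$ are not Thom spectra. Results of this kind under multiplicative hypotheses are due to Mahowald and to Angeltveit, Hill, and Lawson \cite{AHL}. At the prime $2$ there are such results for $tmf$, by Chatham \cite{Cha}, and for $\BP{n}$, by Angelini-Knoll and Chaminadour \cite{AKC}. The example of $ko$ at $2$ shows that ruling out a retract is a different problem.

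The closest antecedent of Theorem \ref{thm:odd} is in Hambleton's paper \cite{Ham}. He observes that topological bordism need not surject onto connective $KO$-homology away from $2$, by comparing the $K$-theories of $MSTop$ and $MSO$. Our proof makes a similar comparison for an arbitrary $K$-oriented spherical fibration. That comparison, Theorem \ref{thm:sullivan}, is in substance due to Sullivan \cite{Sul} and to May, Quinn, Ray, and Tornehave \cite{MQRT}. What we add is its use for arbitrary structure groups and for theories of any height, and the exponential bound.

Jakob \cite{Jak} represents arbitrary homology classes by manifolds carrying a cohomology class, with no bound on the degree of that class. Theorem \ref{thm:shift} fixes the degree. Its proof uses two known ideas about the Goodwillie tower of $\Sigma^{\infty}\Omega^{\infty}$. Kuhn \cite{Kuhn} related Adams filtration $s$ to the $p^{s}$-th stage of this tower, in his work on Hurewicz maps. The special role of prime powers in such towers goes back to Arone and Mahowald \cite{AM}. We twist the tower so that its prime power layers become Eilenberg--Mac\,Lane spectra while its first layer still contains $E$. The proof of Theorem \ref{thm:linear} is modeled on the freeness argument of Milnor and Moore \cite{MM}.

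\section{Thom spectra and twisted classes}\label{sec:prelim}

In this section we fix notation and recall what we need from \cite{ABGHR,ABGHR2}. All colimits are homotopy colimits, and all functors are functors of $\infty$-categories.

Let $R$ be an $E_{\infty}$ ring spectrum. A map $\xi\colon X\to B\GL R$ is a family of free rank one $R$-modules $\xi_{x}$, and its Thom spectrum is $M\xi=\colim_{x\in X}\xi_{x}$. This construction commutes with extension of scalars. If $R\to T$ is a map of $E_{\infty}$ rings, a \emph{$T$-orientation} is an $R$-module map $M\xi\to T$ whose restriction to each fiber is a unit of $\pi_{0}T$. By \cite{ABGHR}, orientations correspond to lifts of $\xi$ to the homotopy fiber
\[
B(R,T)\xrightarrow{q}B\GL R\to B\GL T.
\]
These are infinite loop maps, and the fiber of $q$ is $\GL T$.

Now take $R=S_{(p)}$, and let $F$ be a functor from $p$-local spectra to spectra. Define
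\begin{equation}\label{eq:Th}
\Th F(E)=\colim_{x\in X}\ \xi_{x}^{-1}\wedge F(\xi_{x}\wedge E).
\end{equation}
The operation $F\mapsto\Th F$ preserves fiber sequences. If $F$ is the identity functor, then $\Th F(E)=X_{+}\wedge E$, which maps to $E$ by collapsing $X$.

If $F=\Sigma^{\infty}_{+}\Omega^{\infty}$, then $\Th F(E)$ is a Thom spectrum. Indeed, let $Y\to X$ be the fibration with fibers $\Omega^{\infty}(\xi_{x}\wedge E)$. Computing a colimit over $Y$ fiberwise shows that $\Th F(E)$ is the Thom spectrum of the pullback of $-\xi$ to $Y$. The maps $\Sigma^{\infty}_{+}\Omega^{\infty}\to\Sigma^{\infty}\Omega^{\infty}\to\mathrm{id}$ give
\begin{equation}\label{eq:eps}
\epsilon\colon\Th(\Sigma^{\infty}_{+}\Omega^{\infty})(E)\to\Th(\Sigma^{\infty}\Omega^{\infty})(E)\to X_{+}\wedge E\to E,
\end{equation}
and the first of these maps has a natural section. A lift of a map $N\to X$ to $Y$ is the same as a twisted cohomology class $M(-\xi|_{N})\to E$. The class is obtained from the lift by composing with $\epsilon$.

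\section{Orientations at odd primes}\label{sec:odd}

In this section we prove Theorem \ref{thm:odd} and its corollaries. Let $p$ be odd, and let $j$ be the connective cover of the $K(1)$-local sphere. There is an $E_{\infty}$ map $j\to K$. We have $\pi_{0}j=\Z_{p}$, and the higher homotopy groups of $j$ are finite. Put
\[
Z=MU\wedge j,\qquad L=MU_{*}\otimes\Z_{p}.
\]
The following result is proved in \S\ref{sec:sullivan}.

\begin{Theorem}\label{thm:sullivan}
Let $M$ be a Thom spectrum with an orientation $U\colon M\to K$. There is a map $h\colon M\to Z$ which induces the same homomorphism $\pi_{0}M\to\Z_{p}$ as $U$.
\end{Theorem}

\subsection{The divisibility theorem}

The theorem of Hattori and Stong \cite{Hat,Sto} says that the Hurewicz map $MU_{*}\to KU_{*}(MU)$ is a split monomorphism of abelian groups. We use it in the following form.

\begin{Lemma}\label{lem:HS}
The ring homomorphism $L\to\pi_{*}Z$ has a retraction $r\colon\pi_{*}Z\to L$ which is a ring homomorphism.
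\end{Lemma}

\begin{proof}
The map $L\to\pi_{*}Z$ is a rational isomorphism, so rationalization defines a homomorphism of $L$-algebras $r\colon\pi_{*}Z\to L\otimes\Q$. We must show that its image lies in $L$.

Given $x\in\pi_{i}Z$, choose $a$ so that $p^{a}x$ is the image of some $y\in L$. Map to $\pi_{i}(MU\wedge K)=KU_{i}(MU)\otimes\Z_{p}$. The Hurewicz image of $y$ is divisible by $p^{a}$. By the Hattori--Stong theorem, $y$ is divisible by $p^{a}$ in $L$. Hence $r(x)=y/p^{a}$ lies in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Choose $h$ as in Theorem \ref{thm:sullivan}. Using the $MU$-module structure of $Z$, form the $MU_{*}$-linear composite
\[
\varphi\colon MU_{*}(T^{(d)})_{(p)}\xrightarrow{(hg)_{*}}MU_{*}(Z)\to\pi_{*}Z\xrightarrow{r}L.
\]
Then $\varphi(1)=Ug(1)$.

Let $e=\lfloor(d-1)/(2p^{n}-2)\rfloor$. Applying \eqref{eq:cond} repeatedly gives an equation
\begin{equation}\label{eq:power}
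v_{n}^{e}\cdot 1=\sum_{\alpha}m_{\alpha}x_{\alpha}
\end{equation}
in $MU_{*}(T)_{(p)}$. Here each $m_{\alpha}$ is a product of $e$ factors chosen from $p,v_{1},\dots,v_{n-1}$, and each $x_{\alpha}$ is homogeneous. The equation and the classes $x_{\alpha}$ lie in degrees at most $e(2p^{n}-2)<d$. In these degrees $MU_{*}(T^{(d)})\to MU_{*}(T)$ is an isomorphism, so \eqref{eq:power} holds in $MU_{*}(T^{(d)})_{(p)}$.

Applying $\varphi$ gives $\varphi(1)v_{n}^{e}\in I_{n}^{e}L$. The ring $L$ is polynomial over $\Z_{p}$ on a set of generators that includes the $v_{i}$. Setting $v_{1},\dots,v_{n-1}$ equal to zero shows that $p^{e}$ divides $\varphi(1)$.
\end{proof}

\subsection{Examples}

\begin{Lemma}\label{lem:examples}
Condition \eqref{eq:cond} holds with $n=m+1$ for $\BP{m}$, and with $n=2$ for $ku$ and $ko$. It holds for some $n$ if $T=tmf$, or if $T$ is homotopy commutative and complex orientable with $\pi_{*}T$ Noetherian.
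\end{Lemma}

\begin{proof}
The ideals $I_{n}$ depend only on the isomorphism class of a formal group law. Suppose that the formal group law over $MU_{*}(T)_{(p)}$ is isomorphic to one pulled back from a ring $A$, and that $v_{n}\in I_{n}A$. Then \eqref{eq:cond} holds. If $A$ is Noetherian, then the chain $I_{n}A$ stabilizes, so such an $n$ exists.

For complex orientable $T$ we take $A=\pi_{*}T_{(p)}$. This covers $\BP{m}$, where $v_{m+1}=0$. It also covers $ku$, whose $p$-series vanishes modulo $(p,v_{1})$. The case of $ko$ follows because $ko_{(p)}\to ku_{(p)}$ has a retraction. The formal group over $MU_{*}(tmf)$ is that of a Weierstrass cubic \cite{Mat}, so there we take $A=\Z_{(p)}[a_{1},a_{2},a_{3},a_{4},a_{6}]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:retract}]
Each spectrum $T$ in the statement satisfies \eqref{eq:cond} for some $n$, and admits a map to $K$ preserving the unit. Suppose that $T$ is a retract of a Thom spectrum $M$. We obtain maps $g\colon T\to M$ and $U\colon M\to K$ with $Ug(1)=1$.

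Write $M=M'\vee M''$, where $M'$ comes from the components of the base over which $U$ restricts to a unit on the fiber. Then $U|_{M'}$ is an orientation, and $U$ carries $\pi_{0}M''$ into $p\Z_{p}$. If $g'$ is the projection of $g$ to $M'$, it follows that $Ug'(1)$ is a unit. This contradicts Theorem \ref{thm:odd} with $d=2p^{n}-1$.
\end{proof}

\begin{Remark}
For $\BP{n}$ the theorem locates the first obstruction exactly. The skeleton of dimension $2p^{n+1}-2$ lifts to $BP$, and hence to $MU_{(p)}$, for reasons of connectivity. The skeleton of dimension $2p^{n+1}-1$ does not lift through any orientation of any Thom spectrum.
\end{Remark}

\begin{proof}[Proof of Corollary \ref{cor:witt}]
Let $A$ be a finite $d$-skeleton of $ko$ with a single $0$-cell. The spectrum $\Sigma^{2d+1}DA$ has cells in dimensions $d+1$ through $2d+1$. By the Freudenthal theorem it is the suspension spectrum of a finite complex $X$. The inclusion $A\to ko$ defines a class in $ko_{2d+1}(X)$ whose image generates $H_{2d+1}(X;\Z)\cong\Z$.

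Siegel \cite{Sie} proved that Witt bordism agrees with $ko$-homology after inverting $2$. So there is a map $w\colon W\to X$ from a closed oriented Witt space such that $w_{*}[W]$ is $2^{a}$ times a generator, for some $a$.

Let $f\colon N\to W$ be as in the statement, and let $M$ be the Thom spectrum of the stable normal bundle of $N$. The Pontryagin--Thom construction and the map $wf$ give a class in $\pi_{2d+1}(M\wedge X)$. Dually, this is a map $g\colon A\to M$. Its composite with the integral Thom class has degree $\pm2^{a}m$ on the bottom cell. For each odd $p$, Sullivan's orientation \cite{Sul} is a $K$-orientation of $M$ which agrees with the integral Thom class on $\pi_{0}$. Now apply Theorem \ref{thm:odd} with $T=ko$ and $n=2$.
\end{proof}

\section{Twisted classes of positive degree}\label{sec:shift}

In this section we prove Theorem \ref{thm:shift}. The prime $p$ is now arbitrary. Let $X=\Omega^{2}S^{3}$, and let
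\[
\xi\colon\Omega^{2}S^{3}\to B\GL S_{(p)}
\]
be the double loop map which sends the generator of $\pi_{1}$ to the unit $1-p$. For $p=2$ this map factors through $BO$. The theorem of Mahowald and Hopkins says that $M\xi\simeq H\F_{p}$ \cite{Mah,ACB}. It is usually stated over the $p$-complete sphere. This makes no difference, since $M\xi$ is a ring spectrum in which $p=0$.

In the notation of \S\ref{sec:prelim}, we define
\[
M(E)=\Th(\Sigma^{\infty}_{+}\Omega^{\infty})(E),
\]
and we take $\epsilon$ to be the map \eqref{eq:eps}.

\subsection{The twisted tower}

We recall the Goodwillie tower $\{P_{m}\}$ of the functor $\Sigma^{\infty}\Omega^{\infty}$ \cite{Goo,AK}. The functors $P_{m}$ are reduced, and are defined on all spectra, connective or not. The functor $P_{1}$ is the identity, and there are natural fiber sequences
\[
D_{m}E\to P_{m}E\to P_{m-1}E,\qquad D_{m}E=(E^{\wedge m})_{h\Sigma_{m}}.
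\]
If $E$ is $k$-connective with $k\geq 1$, then the fiber of $\Sigma^{\infty}\Omega^{\infty}E\to P_{m}E$ is $(m+1)k$-connective.

Applying \eqref{eq:Th} gives fiber sequences
\begin{equation}\label{eq:tower}
\Th P_{m}(E)\to\Th P_{m-1}(E)\xrightarrow{\kappa_{m}}\Sigma\Th D_{m}(E),
\end{equation}
and compatible maps $\Th P_{m}(E)\to\Th P_{1}(E)=X_{+}\wedge E\to E$. We need two facts about the layers.

\begin{Lemma}\label{lem:EM}
If $p$ divides $m$, then $\Th D_{m}(E)$ is an $H\F_{p}$-module for every $p$-local spectrum $E$.
\end{Lemma}

\begin{proof}
Interchanging colimits gives
\[
\Th D_{m}(E)\simeq(R_{m}\wedge E^{\wedge m})_{h\Sigma_{m}},\qquad R_{m}=\colim_{x\in X}\ \xi_{x}^{-1}\wedge\xi_{x}^{\wedge m},
\]
where $\Sigma_{m}$ acts on $R_{m}$ by permuting the last $m$ factors.

The underlying spectrum of $R_{m}$ is the Thom spectrum of $(m-1)\xi$. This is the composite of $\xi$ with the double looping of the degree $m-1$ self-map of $S^{3}$. As $m-1$ is prime to $p$, that self-map of $\Omega^{2}S^{3}$ is a mod $p$ homology isomorphism. By the Thom isomorphism, so is the induced map $R_{m}\to M\xi\simeq H\F_{p}$. Moreover $R_{m}$ is rationally trivial, being a ring spectrum with
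\[
\pi_{0}R_{m}=\Z_{(p)}/((1-p)^{m-1}-1)=\F_{p}.
\]
Both spectra are connective and $p$-local, so $R_{m}\simeq H\F_{p}$.

A spectrum with $\Sigma_{m}$-action whose homotopy is concentrated in degree zero is the Eilenberg--Mac\,Lane spectrum of a $\Sigma_{m}$-module. Thus $\Sigma_{m}$ acts on $R_{m}$ in the category of $H\F_{p}$-modules, and the lemma follows.
\end{proof}

Any reduced functor $F$ has an assembly map $\Sigma F(\Sigma^{-1}E)\to F(E)$, natural in both $F$ and $E$. It induces a map
\[
\sigma\colon\Sigma\Th F(\Sigma^{-1}E)\to\Th F(E).
\]
These maps are compatible with the sequences \eqref{eq:tower} and with the projections to $E$.

\begin{Lemma}\label{lem:null}
If $m$ is not a power of $p$, then $\sigma\colon\Sigma\Th D_{m}(\Sigma^{-1}E)\to\Th D_{m}(E)$ is null for every $p$-local spectrum $E$.
\end{Lemma}

\begin{proof}
Let $V$ be the reduced permutation representation of $\Sigma_{m}$. The assembly map for $D_{m}$ is induced by the diagonal $S^{1}\to S^{m}$. Thus $\sigma$ is obtained from the Euler class $a\colon S^{-V}\to S_{(p)}$ by smashing with $R_{m}\wedge E^{\wedge m}$ and passing to homotopy orbits, with $R_{m}$ defined as in the preceding proof. It is enough to show that $a$ is null as a map of spectra with $\Sigma_{m}$-action.

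By the transfer, this can be checked after restriction to a Sylow $p$-subgroup. That subgroup does not act transitively on $\{1,\dots,m\}$, since $m$ is not a power of $p$. It therefore fixes a nonzero vector of $V$, and the ray through this vector is an equivariant null-homotopy of $S^{0}\to S^{V}$.
\end{proof}

\subsection{The lifting theorem}

The next statement makes no connectivity assumption. This is what allows us to desuspend in the induction.

\begin{Proposition}\label{prop:lift}
Let $E$ be any $p$-local spectrum, and let $m\geq 1$. Every map $\alpha\colon A\to E$ of Adams filtration at least $\lfloor\log_{p}m\rfloor$ lifts to $\Th P_{m}(E)$.
\end{Proposition}

\begin{proof}
We argue by induction on $m$, for all $A$ and $E$ at once. For $m=1$, a point of $X$ gives a section of $X_{+}\wedge E\to E$.

Suppose that $m$ is not a power of $p$, so that $\lfloor\log_{p}(m-1)\rfloor=\lfloor\log_{p}m\rfloor$. By induction $\Sigma^{-1}\alpha$ lifts to $\Th P_{m-1}(\Sigma^{-1}E)$. Suspending gives a lift of $\alpha$ of the form
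\[
A\to\Sigma\Th P_{m-1}(\Sigma^{-1}E)\xrightarrow{\sigma}\Th P_{m-1}(E).
\]
The composite $\kappa_{m}\sigma$ factors through the suspension of the map in Lemma \ref{lem:null}, and so is null. Hence our lift lifts further to $\Th P_{m}(E)$.

Suppose that $m=p^{s}$ with $s\geq 1$. Factor $\alpha$ as
\[
A\xrightarrow{\gamma}A'\xrightarrow{\alpha'}E,
\]
where $\gamma$ is zero in mod $p$ homology and $\alpha'$ has Adams filtration at least $s-1$. By induction $\alpha'$ has a lift $\lambda\colon A'\to\Th P_{m-1}(E)$. The target of $\kappa_{m}\lambda$ is an $H\F_{p}$-module by Lemma \ref{lem:EM}. Therefore $\kappa_{m}\lambda\gamma$ is null, and $\lambda\gamma$ lifts to $\Th P_{m}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Take $m=p^{s+1}-1$. By Proposition \ref{prop:lift}, the given map lifts to $\Th P_{m}(E)$. Each $\xi_{x}\wedge E$ is $k$-connective, and colimits preserve connectivity. So the fiber of
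\[
\Th(\Sigma^{\infty}\Omega^{\infty})(E)\to\Th P_{m}(E)
\]
is $kp^{s+1}$-connective. As $A$ has dimension at most $kp^{s+1}$, the map lifts further to $\Th(\Sigma^{\infty}\Omega^{\infty})(E)$. It then lifts to $M(E)$, by the section of the first map in \eqref{eq:eps}. The last assertion holds because $\xi$ factors through $BO$ when $p=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifold}]
In this proof $X$ denotes the given finite complex. Put $s=\lfloor\log_{2}n\rfloor$, so that $n+1\leq 2^{s+1}$. Regard $\alpha$ as a map
\[
\Sigma^{n+1}D(X_{+})\to\Sigma E.
\]
Its source has dimension at most $n+1$, and its target is $1$-connective. By Theorem \ref{thm:shift}, $2^{s}\alpha$ is the image of a class in $M(\Sigma E)_{n+1}(X)$.

By the Pontryagin--Thom theorem, an odd multiple of this class is represented by a closed smooth $(n+1)$-manifold $N$, a map $f\colon N\to X$, and a map from $N$ to the base $Y$ of $M(\Sigma E)$ along which $-\xi$ pulls back to the stable normal bundle. By \S\ref{sec:prelim} and Atiyah duality, the map to $Y$ determines a map $\Sigma^{n+1}D(N_{+})\to\Sigma E$. This is a class $\beta\in E_{n}(N)$, and $\epsilon$ sends the bordism class of $N$ to $f_{*}\beta$. Dividing $\beta$ by the odd factor proves the first claim.

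For the second, take $E=\Sigma^{n}D(X_{+})_{(2)}$, which is connective, and let $\alpha$ correspond to the identity of $X_{+}$. Then $\beta$ is a $2$-local stable map $X_{+}\to N_{+}$, and its composite with $f$ is $2^{s}$.
\end{proof}

\section{Sections of $A_{\infty}$ orientations}

In this section we prove Theorem \ref{thm:linear}. The idea is to use a section of $1\wedge f$ to split $R$ off the right $R$-module $T\wedge R$.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Clearly (1) implies (2). Assume (2), and let $N$ be the cofiber of $1\wedge f$. The left $T$-module map $T\wedge T\to N$ corresponds to an element of $[T,N]$ whose restriction to $R$ is zero. It is therefore null, and (3) follows.

Assume (3). Let $c\colon T\to\overline{T}$ be the cofiber of the unit, and let $\mu$ be the multiplication of $T$. The map
\begin{equation}\label{eq:split}
(\mu,c\wedge 1)\colon T\wedge T\to T\vee(\overline{T}\wedge T)
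\end{equation}
is an equivalence of right $T$-modules. Let $\partial\colon\overline{T}\to T\wedge T$ be the map whose components under \eqref{eq:split} are zero and $\overline{T}\wedge S\to\overline{T}\wedge T$. Write $\eta_{L}$ and $\eta_{R}$ for the inclusions of the left and right factors of $T\wedge T$. Comparing components gives
\[
\partial c=\eta_{L}-\eta_{R}.
\]

We claim that $\partial$ lifts to $T\wedge R$. The map $\eta_{L}$ lifts to the evident map $\eta\colon T\to T\wedge R$. By (3), $\eta_{R}$ lifts to some map $\eta'$. Since $1\wedge f$ is an isomorphism on $\pi_{0}$, the difference $\eta-\eta'$ vanishes on the unit. So $\eta-\eta'=\delta c$ for some $\delta\colon\overline{T}\to T\wedge R$. Now $(1\wedge f)\delta-\partial$ factors through the connecting map $\overline{T}\to S^{1}$, by way of an element of $\pi_{1}(T\wedge T)$. That element lifts to $\pi_{1}(T\wedge R)$ by (3). After correcting $\delta$ by the lift, we have $(1\wedge f)\delta=\partial$.

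The unit and $\delta$ define a map of right $R$-modules
\[
\Phi\colon R\vee(\overline{T}\wedge R)\to T\wedge R.
\]
By construction $\Phi\wedge_{R}T$ is inverse to \eqref{eq:split}. So the cofiber $C$ of $\Phi$ satisfies $C\wedge_{R}T\simeq 0$. Since $C$ is bounded below and $\pi_{0}R\cong\pi_{0}T$, a lowest nonzero homotopy group of $C$ would survive in $C\wedge_{R}T$. Hence $\Phi$ is an equivalence.

Let $r\colon T\wedge R\to R$ be the first component of $\Phi^{-1}$. Then $r\wedge_{R}T=\mu$, and so
\[
fr\eta=\mu(1\wedge f)\eta=\mu\eta_{L}=\mathrm{id}_{T}.
\]
Thus $r\eta$ is a section of $f$.
\end{proof}

Every nonzero Steenrod operation acts nontrivially on some Thom class. The analogous statement fails for the theories of \S\ref{sec:odd}.

\begin{Corollary}
Let $p$ be odd, and let $T$ be $ko_{(p)}$, $ku_{(p)}$, or $tmf_{(p)}$. There are a $T$-module $N$ and a nonzero map $T\to N$ which annihilates every $T$-orientation of every $p$-local spherical fibration.
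\end{Corollary}

\begin{proof}
Let $R$ be the Thom spectrum of $B(S_{(p)},T)\to B\GL S_{(p)}$. Every orientation factors through the tautological one, $R\to T$. This is an $E_{\infty}$ map \cite{ABGHR}, and it is an isomorphism on $\pi_{0}$. It has no section by Corollary \ref{cor:retract}. So condition (2) of Theorem \ref{thm:linear} fails.
\end{proof}

\section{$K$-orientations after Sullivan}\label{sec:sullivan}

It remains to prove Theorem \ref{thm:sullivan}. It can be extracted from the odd-primary splitting of the classifying space for $K$-oriented spherical fibrations \cite{Sul,MQRT}. We give a direct proof in terms of units, which also covers $p$-complete fibrations. Throughout, $p$ is odd.

\subsection{The space $B(j,K)$}

We use three classical facts.
\begin{enumerate}
\item There is a fiber sequence $L_{K(1)}S\to K\xrightarrow{\psi-1}K$, where $\psi$ is the Adams operation of a topological generator of $\Z_{p}^{\times}$. For $i>0$, the group $\pi_{i}j$ is a nonzero cyclic $p$-group if $2p-2$ divides $i+1$, and is zero otherwise \cite{Rav}.
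\item The complex $J$-homomorphism $\pi_{2k}BU\to\pi_{2k-1}j$ is onto for $k\geq 1$ \cite{AdJ,Rav}.
\item There is a splitting $BU^{\wedge}_{p}\simeq\Omega^{\infty}_{0}K\simeq W\times W'$. The homotopy of $W$ lies in the degrees divisible by $2p-2$, and that of $W'$ lies in the other even degrees \cite{AdL}.
\end{enumerate}

Put $B=B(j,K)$. The map $j\to K$ is an isomorphism on $\pi_{0}$, and $\pi_{1}K=0$. So $B$ is simply connected, and its higher homotopy groups are the relative groups $\pi_{i}(K,j)$. By (1), these are $\Z_{p}$ for even $i$ and zero for odd $i$. In particular $B$ is $p$-complete.

Complex vector bundles are $K$-orientable, so the map $BU\to B\GL j$ lifts to $B$. Since $B$ is $p$-complete, the lift extends to a map $\rho\colon BU^{\wedge}_{p}\to B$.

\begin{Proposition}\label{prop:factor}
The map $q\colon B\to B\GL j$ factors up to homotopy through $q\rho\colon BU^{\wedge}_{p}\to B\GL j$.
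\end{Proposition}

\begin{proof}
Identify $\Omega^{\infty}_{0}K$ with the identity component of $\GL K$. Let $\iota\colon W'\to B$ be the restriction of the inclusion of the fiber of $q$. Using the infinite loop structure of $B$, define
\[
\phi\colon W\times W'\to B,\qquad\phi(w,w')=\rho(w)+\iota(w').
\]
Suppose that $p-1$ divides $k$. By (1) and (2), the composite
\[
\Z_{p}=\pi_{2k}W\xrightarrow{\rho_{*}}\pi_{2k}B=\Z_{p}\to\pi_{2k-1}j
\]
maps onto a nonzero $p$-group, so $\rho_{*}$ is an isomorphism. If $p-1$ does not divide $k$, then $\pi_{2k}j=\pi_{2k-1}j=0$, so $\iota$ is an isomorphism on $\pi_{2k}$. Thus $\phi$ is an equivalence.

Since $q$ is an $H$-map and $q\iota$ is null, $q\phi$ is homotopic to the projection to $W$ followed by $q\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sullivan}}

Let $M$ be the Thom spectrum of $\xi\colon X\to B\GL R$, where $R$ is the sphere or its $p$-localization or $p$-completion. Then $j\wedge_{R}M$ is the Thom spectrum of the composite $X\to B\GL j$. The orientation $U$ lifts this composite to $B$. By Proposition \ref{prop:factor}, there is a map of $j$-module Thom spectra
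\[
j\wedge_{R}M\to M(q\rho)
\]
which is an equivalence on fibers.

The map $BU\to BU^{\wedge}_{p}$ induces a map of connective $j$-modules $Z\to M(q\rho)$. By the Thom isomorphism it becomes an equivalence after applying $H\F_{p}\wedge_{j}-$, so it is a mod $p$ equivalence. The homotopy groups of $Z$ are finitely generated $\Z_{p}$-modules, so $Z$ is $p$-complete. Hence this map has a retraction.

The composite
\[
M\to j\wedge_{R}M\to M(q\rho)\to Z
\]
restricts on each fiber to a unit of $\pi_{0}Z=\Z_{p}$. The orientation $U$ also restricts to a unit on each fiber. Rescale the composite by a unit of $\Z_{p}$ over each component of $X$, so that the two agree. The fibers generate $\pi_{0}M$, so the resulting map $h$ agrees with $U$ on $\pi_{0}$. \qed

\end{document}
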